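\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{A short proof of the approximation scheme for\\ two-edge connectivity in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each vertex $v$ of a planar graph with edge costs has a requirement $r(v)\in\{0,1,2\}$. We wish to buy edges, possibly several copies of each, so that every two vertices $u,v$ are joined by $\min\{r(u),r(v)\}$ edge-disjoint paths. Borradaile and Klein showed that a solution within a factor $1+\eps$ of optimal can be found in $O(n\log n)$ time.

We give a shorter proof, with the same singly exponential dependence on $\eps$. A solution is first broken into trees, any of which may be exchanged for another connected graph on the same terminals. The trees are then approximated one at a time, with no regard to how they cross or overlap. Combined with a known splitting-off theorem, the argument extends to requirements bounded by any constant.
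\end{abstract}

\section{Introduction}

A network that is to survive the loss of a link must offer more than one route between its important nodes. An instance of the \emph{$\{0,\dots,R\}$-edge connectivity} problem consists of an undirected graph $G$ with nonnegative edge costs $c$ and requirements $r:V(G)\to\{0,\dots,R\}$. A solution must contain $\min\{r(u),r(v)\}$ edge-disjoint $u$-to-$v$ paths for all distinct $u,v$, and its cost is to be minimized. We study the \emph{relaxed} problem, in which a solution may contain several copies of an edge and pays for each. The \emph{strict} problem allows only one copy. Vertices of positive requirement are \emph{terminals}.

\paragraph{Spanning problems}
For planar graphs in which every vertex is a terminal, polynomial-time approximation schemes (PTASes) were found by Berger, Czumaj, Grigni and Zhao~\cite{BCGZ} for the relaxed problem with requirements 1 and 2, and by Berger and Grigni~\cite{BG} for the strict problem with all requirements 2.

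\paragraph{Problems with Steiner vertices}
In general graphs, Jain's algorithm~\cite{Jain} achieves ratio 2. In planar graphs, Borradaile, Klein and Mathieu~\cite{BKK,BKM} gave an $O(n\log n)$ scheme for Steiner tree, the case $R=1$. It rests on a cheap subgraph, the \emph{mortar graph}, that divides the input into \emph{bricks}. Borradaile and Klein~\cite{BK} extended the scheme to $R=2$. Their result was carried to bounded genus by Borradaile, Demaine and Tazari~\cite{BDT}, and to $R=3$ by Borradaile and Zheng~\cite{BZ}. The proofs for $R=2,3$ pass from edge connectivity to vertex connectivity, analyze minimal biconnected or triconnected graphs, and then rebuild the whole forest that the solution forms inside a brick.

Another approach to connectivity problems uses embeddings of small treewidth; Le~\cite{Le} recently obtained width $O(\eps^{-1}\log n)$ for planar graphs. A dynamic program exponential in that width does not give near-linear time.

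\paragraph{Decomposing a solution into trees}
That trees of a solution can be replaced independently is a central point of~\cite{BZ}. For arbitrary requirements in general graphs, Feldmann, Mukherjee and van Leeuwen~\cite{FML} derived such a decomposition from the reduction lemma of Chekuri and Korula~\cite{CK}, and used it for parameterized algorithms. It also follows from the hypergraph splitting-off theorem of B\'erczi, Chandrasekaran, Kir\'aly and Kulkarni~\cite{BCKK}. We do not claim the decomposition as new, but for $R=2$ we give a short direct proof.

\subsection{Summary of results}

We reprove the main theorem of~\cite{BK}, including its dependence on $\eps$.

\begin{theorem}\label{thm:main}
For every $\eps>0$, a $(1+\eps)$-approximate solution to an $n$-vertex planar instance of relaxed $\{0,1,2\}$-edge connectivity can be found in time $O(2^{\poly(1/\eps)}n+n\log n)$.
\end{theorem}

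The proof never has to bound the number of trees in a brick or to keep them from crossing. After the decomposition, each tree is cut into pieces with few leaves. An expensive piece pays for moving its own leaves to portals. A cheap piece either can be pushed onto the brick's boundary or lies near one of a few fixed points, where a small purchase makes all such pieces unnecessary. This replaces the vertex cleaving, the theory of minimal biconnected graphs and the restructuring case analysis of~\cite{BK}.

We keep from~\cite{BK} the mortar graph, which we also use as a black box, and the idea of doubling its supercolumns. We use none of the lemmas proved in~\cite{BK}, and neither the structure theorem nor the tree-simplification lemmas of~\cite{BKM}. Our other tools are standard and are stated where they are needed.

The same argument gives the following, for which we know no earlier proof when $R\ge4$.

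\begin{theorem}\label{thm:R}
For fixed $R$ and $\eps>0$, a $(1+\eps)$-approximate solution to a planar instance of relaxed $\{0,\dots,R\}$-edge connectivity can be found in $O(n\log n)$ time.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:basics} proves the decomposition into trees. Section~\ref{sec:framework} describes the algorithm and states the Structure Theorem, which is proved in Section~\ref{sec:structure}. Section~\ref{sec:dp} gives the dynamic program and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:higher} lists the changes needed for Theorem~\ref{thm:R}.

\section{Basics}\label{sec:basics}

Let $Q$ be the set of terminals and $\opt$ the optimal cost. We assume that $G$ is connected and embedded in the plane, that $|Q|\ge2$, and that $q=1/\eps$ is a power of two. It suffices to achieve ratio $1+O(\eps)$. Costs are counted with multiplicity, and $\st_B(X)$ is the minimum cost of a tree in the graph $B$ that contains the vertex set $X$. Note that $\st_G(Q)\le\opt$.

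\subsection{Links and cuts}

Fix a terminal $\rho$ of maximum requirement. A \emph{link} is a set of vertices, and an edge is regarded as the link consisting of its ends. A link \emph{crosses} a vertex set $U$ if it meets both $U$ and its complement. A family (multiset) of links is \emph{feasible} if
\begin{quote}
for every terminal $v$ and every set $U$ containing $v$ but not $\rho$, at least $r(v)$ of the links cross $U$.
\end{quote}
By Menger's theorem, a multiset of edges is a solution exactly when it is feasible in this sense.

A family $\mathcal F$ \emph{joins} a set $X$ if every set crossed by $X$ is crossed by a member of $\mathcal F$. This is so whenever any two vertices of $X$ are connected by a chain of overlapping members of $\mathcal F$. The next lemma is immediate from the definitions.

\begin{lemma}[Substitution]\label{lem:sub}
A feasible family remains feasible if a link is replaced by a family that joins it. It also remains feasible if we add two copies of a family $\mathcal F$ and delete any of the old links that $\mathcal F$ joins.
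\end{lemma}

\subsection{Decomposition into trees}

The following lemma does not use planarity. Its proof adds one ear through each terminal, as in the analysis of biconnectivity in~\cite{BK}, but it splits a tree whenever both ends of the ear land on it.

\begin{lemma}[Decomposition]\label{lem:trees}
Every feasible multigraph $F$ contains edge-disjoint trees $T_1,\dots,T_m$ such that the links $V(T_i)\cap Q$ form a feasible family.
\end{lemma}

\begin{proof}
We insert the terminals in order of nonincreasing requirement, beginning with $\rho$ and the one-vertex tree $\rho$. Write $X(T)$ for the set of inserted terminals on a tree $T$. We maintain edge-disjoint trees whose sets $X(T)$ are nonempty, cover the inserted terminals, and are feasible for them.

To insert $t$, first prune each tree $T$ until its leaves lie in $X(T)$. Take $r(t)$ edge-disjoint $t$-to-$\rho$ paths in $F$, and stop each at its first vertex on a current tree. These paths use no edge of the trees. If $r(t)=1$, add the path to a tree containing its end.

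If $r(t)=2$, let the paths end at $a$ and $b$. If $a$ lies on one tree and $b$ on another, add one path to each. Otherwise some tree $T$ contains both. Extend the $a$-to-$b$ path of $T$ to a maximal path, with ends $x,y\in X(T)$, so that $x,a,b,y$ occur in this order (some may coincide). Split $T$ into two subtrees that share only $a$, the first containing $x$ and the second containing $b$ and $y$. Add the path ending at $a$ to the first and the path ending at $b$ to the second.

Every old link has either been kept, been enlarged, or been replaced by two links that cover it and share $t$. So the earlier terminals are still satisfied. Now let $U$ contain $t$ but not $\rho$. If $U$ contains an earlier terminal $v$, then at least $r(v)\ge r(t)$ links cross it. If not, it is crossed by the links of the $r(t)$ extended trees, since each contains $t$ and an earlier terminal.
\end{proof}

\section{The PTAS framework}\label{sec:framework}

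\subsection{The mortar graph and its bricks}

Let $M$ be a connected subgraph of $G$. For each face of $M$ with an edge of $G$ inside it, cut $G$ along the facial walk. The piece cut out is a plane graph $B$, called a \emph{brick}, bounded by a simple cycle $\partial B$. Each vertex or edge of $B$ is a copy of one in $G$, its \emph{image}. The bricks have total size $O(n)$, and $\sum_B c(\partial B)\le 2c(M)$. A path $P$ is \emph{$\eps$-short} in $B$ if $\dist_P(x,y)\le(1+\eps)\dist_B(x,y)$ for all $x,y$ on $P$.

\begin{theorem}[{\cite[Lemmas 6.6, 6.9 and 6.10]{BKM}}; see also~\cite{BDT}]\label{thm:mortar}
In $O(n\log n)$ time one can find a connected subgraph $M$ that contains $Q$ and has cost $O(\eps^{-1}\st_G(Q))$, such that the boundary of each brick $B$ is a concatenation of four paths $W_B,S_B,E_B,N_B$ and the following hold.
\begin{enumerate}[(a)]
\item The paths $W_B$ and $E_B$ (the supercolumns) have total cost $O(\eps\,\st_G(Q))$ over all bricks.
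\item $N_B$ and all proper subpaths of $S_B$ are $\eps$-short in $B$.
\item There are $O(\eps^{-3})$ vertices of $S_B$ such that every vertex $x$ of $S_B$ is within distance $\eps\,\dist_B(x,N_B)$ of one of them along $S_B$.
\end{enumerate}
\end{theorem}

We restate (b) and (c) in a more convenient form. The \emph{sides} of $B$ are $N_B$, the last vertex $z$ of the path $S_B-V(N_B)$, and the rest of that path, ignoring any that are empty. The \emph{anchors} of $B$ are $z$ and the vertices given by (c). Let $\kappa=O(\eps^{-3})$ bound their number.

\begin{lemma}\label{lem:sides}
The sides of $B$ are at most three disjoint $\eps$-short subpaths of $\partial B$ that cover the vertices of $N_B\cup S_B$. If $x$ and $y$ lie on different sides, then one of them is within distance $\dist_B(x,y)$ of an anchor.
\end{lemma}

\begin{proof}
The first statement follows from (b). For the second, either one of $x,y$ is the anchor $z$, or one is on $S_B$ and the other on $N_B$, and (c) applies.
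\end{proof}

\subsection{Portals}

Set
\begin{equation}\label{eq:param}
k=3q^2,\qquad \lambda_B=\eps^2c(\partial B)/\kappa,\qquad \mu_B=\eps\lambda_B/k .
\end{equation}
Walk along each side of $B$. Make its first vertex a \emph{portal}, and likewise each vertex that is more than $\mu_B$ beyond the preceding portal. Every side vertex is then within $\mu_B$ of a portal along its side, and $B$ has at most $\theta=3+k\kappa\eps^{-3}=O(\eps^{-8})$ portals.

The \emph{portal graph} $H$ is built from $M$ as follows. For every brick $B$ and every nonempty set $X$ of its portals, add a separate copy of a minimum Steiner tree for $X$ in $B$, and identify the vertices of $X$ with their images in $M$. This is the spanner of~\cite{BKK}, except that the trees are kept apart, so $H$ need not be planar. The terminals of $H$ are those of $M$.

Taking images turns a solution in $H$ into a solution in $G$ of no greater cost, because every cut of $G$ pulls back to a cut of $H$.

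\subsection{Structure Theorem}

\begin{theorem}[Structure Theorem]\label{thm:structure}
The portal graph has a solution of cost at most $(1+O(\eps))\opt$.
\end{theorem}

\subsection{The algorithm}

\begin{enumerate}[Step 1:]
\item Compute $M$, the portals and $H$.
\item Find a set $C$ of edges of $M$, of cost $O(\eps\,\opt)$, such that $H/C$ has treewidth $\poly(1/\eps)$ (Lemma~\ref{lem:width}).
\item Give each vertex of $H/C$ the largest requirement of a vertex contracted into it, and solve this instance exactly (Lemma~\ref{lem:dp}).
\item Add two copies of $C$ and return the image in $G$.
\end{enumerate}

\section{Proof of the Structure Theorem}\label{sec:structure}

We need one fact about a single Steiner tree. With $k=2^{1/\eps}$ it holds in every graph, by the theorem of Borchers and Du~\cite{BD}, and that already suffices for time $O(n\log n)$ at fixed $\eps$. To obtain $k=3/\eps^2$, we combine their method of cutting at every $q$th level with the idea from~\cite{BKM} of pushing subtrees onto a short path.

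\begin{lemma}[Small links]\label{lem:small}
Every set $X$ of side vertices of a brick $B$ is joined by a family $\mathcal F$ of sets of at most $k$ side vertices with $\sum_{Y\in\mathcal F}\st_B(Y)\le(1+3\eps)\st_B(X)$.
\end{lemma}

\begin{proof}
Call a set \emph{flat} if it lies on one side. A flat set is joined by the edges of the side between its first and last vertices. These edges cost at most $1+\eps$ times the distance between those two vertices. So assume that $X$ is not flat.

Order $X$ along $\partial B$, starting from the beginning of a side, and let $T$ be a minimum Steiner tree for $X$. Attach to each vertex of $X$ a zero-cost pendant edge drawn outside $B$. Split vertices of degree above three by zero-cost edges, respecting the embedding. Place a root on the first pendant edge and suppress all other vertices of degree two. Now $T$ is a binary tree of the same cost, whose edges stand for paths of $B$ and whose leaves, from left to right, are the vertices of $X$ in order.

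Let $T_v$ be the subtree rooted at $v$. Call $v$ \emph{flat} if the leaves of $T_v$ form a flat set, and \emph{mixed} otherwise. Nodes of equal depth have disjoint intervals of leaves, and the sequence of leaves changes side at most twice. Hence \emph{each depth has at most two mixed nodes}.

Let $h(v)$ be the distance in $T$ from $v$ to a nearest leaf $\ell(v)$ of $T_v$, and put $\Phi(v)=\sum_{u\in T_v}h(u)$. Every path $P$ from $v$ down to a leaf satisfies
\begin{equation}\label{eq:phi}
c(T_v)\ge c(P)+\Phi(v).
\end{equation}
This follows by induction: the branch entered by $P$ pays for $P$, the other branch pays for $h(v)$, and each also pays for $\Phi$ of its child. In particular, $\Phi(\text{root})\le c(T)$. Let $d(v)$ be the cost of the path between the leftmost and rightmost leaves of $T_v$. Applying \eqref{eq:phi} to both children gives $c(T_v)\ge d(v)+\Phi(v)-h(v)$, which also holds at a leaf. Thus
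\begin{equation}\label{eq:excess}
d(v)+h(v)-c(T_v)\le 2h(v)-\Phi(v).
\end{equation}

\emph{Marking flat nodes.} Let the flat children of mixed nodes be \emph{active}. Their total $\Phi$ is at most $c(T)$. Repeat the following $\log_2q$ times: mark and deactivate each active node $v$ with $2h(v)\le\Phi(v)$, which includes every active leaf, and replace each remaining active node by its two children. The children of a replaced node $v$ have total $\Phi(v)-h(v)<\Phi(v)/2$. So the nodes active at the end have total $\Phi$ at most $\eps c(T)$; mark these too. Every root-to-leaf path now contains exactly one marked flat node. By \eqref{eq:excess} and $h\le\Phi$,
\begin{equation}\label{eq:flat}
\sum_{v\text{ marked, flat}}\bigl(d(v)+h(v)-c(T_v)\bigr)\le\eps c(T).
\end{equation}

\emph{Marking mixed nodes.} For some residue modulo $q$, the mixed nodes whose depth has that residue have total $h$ at most $\eps c(T)$. Mark them, and mark the root.

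\emph{The family.} For each marked flat node $v$, put in $\mathcal F$ the edges of the side between the extreme leaves of $T_v$. For each marked mixed node $u$, let $v_1,\dots,v_m$ be the first marked nodes on the paths descending from $u$, and put $X_u=\{\ell(v_1),\dots,\ell(v_m)\}$ in $\mathcal F$. By induction from the bottom, the leaves below every marked node are joined. So $\mathcal F$ joins $X$.

Call the part of $T$ between $u$ and the $v_i$ the \emph{piece} of $u$. Apart from the $v_i$, it has at most $2q$ mixed nodes, and these have at most $2q+1$ other children. Each such child is either a marked mixed node or a flat node with at most $q$ marked nodes in its subtree. Hence $|X_u|\le(2q+1)q\le k$.

Finally, $\st_B(X_u)$ is at most the cost of the piece plus $\sum_ih(v_i)$. The pieces and the subtrees of the marked flat nodes partition the edges of $T$. The total cost is therefore at most
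\[
c(T)+\sum_{v\text{ marked, mixed, not the root}}h(v)+\sum_{v\text{ marked, flat}}\bigl((1+\eps)d(v)+h(v)-c(T_v)\bigr).
\]
By \eqref{eq:flat} and $\sum_{v\text{ marked, flat}}d(v)\le c(T)$, this is at most $(1+3\eps)c(T)$.
\end{proof}

\subsection{Constructing the solution}

We transform an optimal solution in four steps. From the second step on, the solution is a family of links of two kinds. One kind is an edge of $M$, with its own cost. The other is a set $X$ of side vertices of one brick $B$, with cost $\st_B(X)$. For questions of feasibility, the side vertices and side edges in a link are identified with their images in $M$.

\begin{description}
\item[Separate] Let $G'$ be the disjoint union of $M$ and the bricks, with a zero-cost edge from each side vertex to its image in $M$. Lift the optimal solution to $G'$, placing each edge in $M$ if it belongs to $M$ and in its brick otherwise. Add two copies of every zero-cost edge just introduced, of every $W_B$ and $E_B$, and of the images of these paths in $M$. Call the added edges \emph{doubled} and the resulting multigraph $F$.

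\item[Decompose] Apply Lemma~\ref{lem:trees} to $F$. For each resulting tree $T_i$, take as links its edges in $M$ and, for each brick $B$ and each component of $T_i\cap B$, the set of side vertices in that component.

\item[Shrink] Replace each link of the second kind by the family of Lemma~\ref{lem:small}.

\item[Round] Treat each link $X$ of the second kind, in a brick $B$, as follows.
\begin{enumerate}[(i)]
\item If $X$ is flat, replace it by the edges of the side between its extreme vertices.
\item If $X$ is not flat and $\st_B(X)\ge\lambda_B$, connect each vertex of $X$ along its side to a nearest portal. Replace $X$ by the edges of these paths and one link consisting of these portals.
\item If $X$ is not flat and $\st_B(X)<\lambda_B$, delete it.
\end{enumerate}
Also add two copies of the following family $\mathcal F_s$ for each anchor $s$ of each brick $B$. Let $Y_s$ be the set of side vertices within distance $2\lambda_B$ of $s$ in $B$. On each side that meets $Y_s$, take a shortest subpath containing a portal and all vertices of $Y_s$ on that side. The family $\mathcal F_s$ consists of the edges of these subpaths and one link containing one portal from each.
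\end{description}

Every link is now an edge of $M$ or a set of portals of one brick. Replacing each set of portals by its tree in $H$ gives a multiset of edges of $H$ with the same cost.

\subsection{Connectivity analysis}

In $G'$, each vertex of $\partial B$ is connected to its image in $M$ by doubled edges. For a side vertex this is clear. From any other, follow $W_B$ or $E_B$ to a side, pass to $M$, and return along the image of the same path. Hence a vertex set of $G'$ either is crossed by two doubled edges or separates no two copies of a vertex of $G$. In the latter case it is the preimage of a vertex set of $G$, and the lifted solution crosses it often enough. So $F$ is feasible.

A path of $T_i$ between two terminals enters and leaves bricks only at side vertices. Therefore the links taken from $T_i$ join $V(T_i)\cap Q$, and the family produced by \emph{Decompose} is feasible by Lemmas~\ref{lem:trees} and~\ref{lem:sub}. \emph{Shrink}, cases (i) and (ii), and the passage to $H$ all replace a link by a family that joins it.

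Consider a link $X$ in case (iii). Its vertices are at pairwise distance less than $\lambda_B$, and two of them lie on different sides. By Lemma~\ref{lem:sides}, one of them is within $\lambda_B$ of an anchor $s$, so $X\subseteq Y_s$. Thus $\mathcal F_s$ joins $X$, and Lemma~\ref{lem:sub} permits the deletion.

\subsection{Cost analysis}

\emph{Separate} adds $O(\eps\,\opt)$, by Theorem~\ref{thm:mortar}(a). \emph{Decompose} does not increase the cost, since the trees are edge-disjoint. \emph{Shrink} multiplies it by at most $1+3\eps$.

In \emph{Round}, case (i) multiplies the cost of a link by at most $1+\eps$. In case (ii), the paths cost at most $k\mu_B$ and the new link costs at most $\st_B(X)+k\mu_B$. The increase is at most $2k\mu_B=2\eps\lambda_B\le2\eps\,\st_B(X)$.

Since the sides are $\eps$-short, each of the at most three subpaths in $\mathcal F_s$ costs at most $4(1+\eps)\lambda_B+\mu_B$. The chosen portals are therefore within $O(\lambda_B)$ of $s$, and $\mathcal F_s$ costs $O(\lambda_B)$. By \eqref{eq:param}, all these families together cost
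\[
O\Bigl(\sum_B\kappa\lambda_B\Bigr)=O\bigl(\eps^2c(M)\bigr)=O(\eps\,\opt).
\]
This proves Theorem~\ref{thm:structure}.\qed

\section{Dynamic programming}\label{sec:dp}

\subsection{Reducing the treewidth}

We use Klein's contraction theorem in the following form.

\begin{theorem}[\cite{Klein}]\label{thm:klein}
Given a planar graph $K$ with nonnegative edge costs and an integer $p\ge1$, one can find in linear time an edge set $C_0$ of cost at most $c(K)/p$ such that $K/C_0$ has treewidth $O(p)$.
\end{theorem}

We apply it with each brick represented by a single vertex, as in the brick-contracted graph of~\cite{BKM}.

\begin{lemma}\label{lem:width}
In time $\poly(1/\eps)\,n$ one can find a set $C$ of edges of $M$ such that $c(C)=O(\eps\,\opt)$ and $H/C$ has treewidth $O(\theta^2\eps^{-2})$.
\end{lemma}

\begin{proof}
For each brick $B$, place a \emph{hub} in its face of $M$, and connect the hub to the image of each portal by an edge of cost $c(\partial B)$. The resulting graph $K$ is planar and costs at most $(1+2\theta)c(M)$. Theorem~\ref{thm:klein} with $p=\lceil\theta\eps^{-2}\rceil$ gives a set $C_0$ of cost $O(\eps\,\opt)$. Call a brick \emph{hit} if $C_0$ contains an edge at its hub. Let $C$ consist of the edges of $C_0$ in $M$ and the images of the boundaries of the hit bricks. Then $c(C)\le c(C_0)$.

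In $K/C_0$, contract the rest of $C$ and all remaining edges at hubs of hit bricks. What results is $M/C$ together with the hubs of the other bricks, and it still has treewidth $O(p)$. In a tree decomposition of this graph, replace each hub, in every bag containing it, by its at most $\theta$ neighbors. This gives a tree decomposition of $M/C$ of width $O(p\theta)$ in which the portals of each brick share a bag. (The portals of a hit brick have become one vertex.)

Each Steiner tree of $H$ meets the rest of $H$ only at portals of its brick. Take a width-one decomposition of the tree, add those portals to all its bags, and attach it to a bag containing them. Doing this for every tree gives the required decomposition of $H/C$.
\end{proof}

\subsection{The dynamic program}

\begin{lemma}\label{lem:dp}
Relaxed $\{0,1,2\}$-edge connectivity can be solved exactly in time $2^{\poly(w)}m$ on graphs of size $m$ and treewidth at most $w$.
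\end{lemma}

\begin{proof}
Replace each edge by two opposite arcs, each with the cost of the edge. We claim that it is equivalent to find a cheapest arc set in which $\rho$ reaches every terminal and every terminal of requirement 2 reaches $\rho$. Forgetting directions in such a set gives a solution, since a cut separating a terminal of requirement 2 from $\rho$ contains an arc in each direction. Conversely, given a solution, orient its two-edge-connected component containing $\rho$ so that it is strongly connected, using Robbins' theorem~\cite{Robbins}. Then reach the other terminals by a forest directed away from that component.

For $j=1,2$, the reachability conditions are certified by a linearly ordered set $V_j$ that contains $\rho$ and all terminals of requirement at least $j$, together with an arc set $A_j$. Each arc of $A_1$ goes from an earlier to a later vertex of $V_1$, and each vertex of $V_1-\rho$ must have an entering arc in $A_1$. Each arc of $A_2$ goes from a later to an earlier vertex of $V_2$, and each vertex of $V_2-\rho$ must have a leaving arc in $A_2$. Following such arcs to earlier vertices can only end at $\rho$. Conversely, an out-tree and an in-tree rooted at $\rho$ supply such certificates. So we must minimize $c(A_1\cup A_2)$.

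Compute a tree decomposition of width at most $w$ in time $2^{O(w^3)}m$~\cite{Bodlaender} and make it nice. For each $j$, a state records which vertices of the bag are in $V_j$, their order, and which of them already have their required arc. There are $2^{O(w\log w)}$ states, and the transitions are as follows.
\begin{itemize}
\item When a vertex is introduced, choose its membership and position in each $V_j$, subject to its requirement.
\item When an edge is introduced, choose which of its arcs go into each $A_j$, consistently with the orders, and pay once for each arc used.
\item A vertex of $V_j-\rho$ may be forgotten only if it has its arc in $A_j$.
\item At a join, the two states must have the same ordered sets. A vertex has its arc if it has one in either state.
\end{itemize}
Orders that agree on the intersections of adjacent bags extend to one global order: add the bags from the root down, noting that each meets the earlier ones only inside its parent. Hence the table computes the minimum over all certificates.
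\end{proof}

\subsection{Running time and correctness}

A minimum Steiner tree for at most $\theta$ vertices on the boundary of a brick $B$ can be found in time $O(\theta^3|B|)$~\cite{EMV,HKRS}. Step 1 therefore takes time $O(n\log n)+2^{O(\theta)}n$, and $H$ has size $2^{O(\theta)}n$. By Lemmas~\ref{lem:width} and~\ref{lem:dp}, the other steps take time $2^{\poly(1/\eps)}n$.

A solution in $H$ remains a solution after contraction. By Theorem~\ref{thm:structure}, the solution found in Step 3 thus costs at most $(1+O(\eps))\opt$. Every cut of $H$ either contains an edge of $C$ or is a cut of $H/C$. So adding two copies of $C$ gives a solution in $H$, at an extra cost of $O(\eps\,\opt)$, and its image is a solution in $G$. Rescaling $\eps$ completes the proof of Theorem~\ref{thm:main}.\qed

\section{Higher connectivity}\label{sec:higher}

Three changes prove Theorem~\ref{thm:R}. First, wherever two copies were added (in Lemma~\ref{lem:sub}, \emph{Separate}, \emph{Round} and Step 4), add $R$ copies. The error becomes $O(R\eps)\opt$.

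Second, Lemma~\ref{lem:trees} holds for all requirements. Theorem 1.1 of~\cite{BCKK} states the following for any hypergraph and any vertex $s$. By repeatedly merging two hyperedges that meet exactly in $s$, or removing $s$ from a hyperedge, one can isolate $s$ while preserving the minimum cut value between every two other vertices. Start from the edges of $F$ and apply this to each nonterminal in turn. Throughout, the hyperedges are contained in the vertex sets of edge-disjoint connected subgraphs of $F$. At the end, every hyperedge with at least two vertices consists of terminals. Spanning trees of these subgraphs are the required trees.

Third, in Step 3 give each edge $R$ parallel copies. An edge set is feasible if and only if, for each $j\le R$, the terminals of requirement at least $j$ remain connected after any $j-1$ or fewer of its edges are deleted. For fixed $R$ this condition is expressible in monadic second-order logic. A cheapest edge set satisfying such a condition can be found in linear time on graphs of bounded treewidth~\cite{ALS}.\qed

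\paragraph{Comments}
The proof relies on the freedom to duplicate edges, since the replacements for different trees may overlap. It therefore says nothing about the strict problem. For $R>2$ we have not tried to bound the dependence of the running time on $\eps$.

\end{document}
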